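\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\vol}{vol}
\def\B{{\mathbb B}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Fun{{{\mathbb F}_1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A Hodge index theorem in characteristic one\\[0.5cm]
\large\bf Intersection theory for modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Hodge index theorem for modules over the idempotent semiring $\B[\Z^n]$ whose length function is additive, that is, for modular lattices with an action of $\Z^n$. These modules include thin geometries, coherent sheaves on algebraic tori, and vector spaces over the Krasner hyperfield with commuting automorphisms. For an irreducible module of any dimension, we establish a Brunn--Minkowski inequality and the Alexandrov--Fenchel inequalities. In dimension two, we obtain the Castelnuovo--Severi inequality and the asymptotic Riemann--Roch inequality. No base field, smoothness or multiplication of sections is assumed. In particular, the Khovanskii--Teissier inequalities hold for all simple modules over quantum tori and over rings of partial difference operators.
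\end{abstract}

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two ambitions stand behind $\Fun$-geometry. The first is Tits' proposal to treat thin and thick geometries by one theory (\cite{Tits}). The second is to free Weil's proof of the Riemann hypothesis for curves from its base field. The geometric core of that proof is the Castelnuovo--Severi inequality. It is a form of the Hodge index theorem, and follows from the Riemann--Roch inequality on a surface (\cite{MT}, \cite{Groth}). Connes and Consani single out such an inequality as the main difficulty in characteristic one (\cite{CC-RR}).

Lorscheid's blueprints (\cite{L}) provide a scheme theory that contains monoids, rings and idempotent semirings. This paper supplies Weil's inequalities for a class of modules in that setting. The class contains thin geometries as well as algebraic varieties, and a single theorem covers both.

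\subsubsection*{Summary of the results}

Let $\Gamma$ be a free abelian group of finite rank, and let $\B=\{0,1\}$ be the semifield with $1+1=1$. The base extension of the torus $\Spec\Fun[\Gamma]$ to $\B$ has the coordinate semiring $\B[\Gamma]$. Its elements are the finite subsets of $\Gamma$, with union as addition and the Minkowski sum $A+B$ as multiplication. We write $mA$ for the $m$-fold Minkowski sum. A \emph{linear system} is a finite non-empty subset $A$ of $\Gamma$. It is \emph{ample} if the differences of its elements generate $\Gamma$. A \emph{divisor} is an element of the Grothendieck group $\Div\Gamma$ of linear systems under Minkowski sum.

A \emph{$\Gamma$-lattice} is a modular lattice $L$ with an action of $\Gamma$, in which every element $x$ has a finite length $\ell(x)$. It is a $\B[\Gamma]$-module by the rule $Ax=\bigvee_{a\in A}ax$. One should think of $L$ as the lattice of finite-dimensional spaces of sections of a sheaf on the torus. For ample $A$ and $x\neq0$, the length $\ell(mA\,x)$ is eventually a polynomial in $m$, whose leading term we write as
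\[
 \vol(A)\,m^d \ = \ A^d\cdot\frac{m^d}{d!}.
\]
This defines a dimension $d$ and an intersection form $D_1\dotsm D_d$ on $\Div\Gamma$. We call $L$ \emph{irreducible} if these data do not depend on $x$. Every simple $\Gamma$-lattice is irreducible, and every finitely generated one has a finite filtration with irreducible factors.

\begin{mainthm}[Brunn--Minkowski]\label{A}
Let $L$ be irreducible of dimension $d\geq1$, and let $Q$ be ample. There is a constant $c$ such that for all non-zero $x\in L$ and all $m\geq0$,
\[
 \ell(mQ\,x)^{1/d} \ \geq \ \ell(x)^{1/d}+(m-c)\vol(Q)^{1/d}.
\]
\end{mainthm}

\begin{mainthm}[Hodge index]\label{B}
Let $L$ be irreducible of dimension $d\geq2$.
\begin{enumerate}
\item All linear systems $A_1,\dotsc,A_d$ satisfy
\[
 (A_1A_2A_3\dotsm A_d)^2 \ \geq \ (A_1A_1A_3\dotsm A_d)\,(A_2A_2A_3\dotsm A_d).
\]
\item Let $H,A_3,\dotsc,A_d$ be ample, and let $D$ be a divisor with $DHA_3\dotsm A_d=0$. Then $D^2A_3\dotsm A_d\leq0$. Equality holds if and only if $DD'A_3\dotsm A_d=0$ for every divisor $D'$.
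\end{enumerate}
\end{mainthm}

Fix a non-zero $s\in L$, and write a divisor as $D=P-Q$ with $P$ and $Q$ ample. A \emph{space of sections of $nD$} is an element $x\in L$ such that $(m+n)Q\,x\leq(nP+mQ)\,s$ for large $m$. Let $h^0(nD)$ be the largest length of such an element.

\begin{mainthm}[Riemann--Roch inequality]\label{C}
Let $L$ be irreducible of dimension $2$. Then $h^0(nD)$ is finite. If $D^2>0$ and $DH>0$ for some ample $H$, then
\[
 h^0(nD) \ \geq \ \tfrac12\,D^2\,n^2-O(n).
\]
\end{mainthm}

The difficulty is that elements of $L$ cannot be multiplied, so the usual semigroup of values of a valuation is not available. We proceed in three steps. An irreducible $\Gamma$-lattice turns out to be a projective geometry, on which $\Gamma$ acts through semilinear maps that need not commute. After an extension of scalars to a large division ring, these maps become linear and commute. Over that division ring, we prove a Bertini theorem for generic hypersurface sections. The $d$-th section is then a simple module, and its simplicity takes the place of the missing multiplication.

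\subsubsection*{Relation to earlier work}

For lattice polytopes, Theorem \ref{B} is the Alexandrov--Fenchel inequality. For varieties, it is due to Khovanskii and Teissier (cf.\ \cite[Section 1.6]{Laz}). Tropical Hodge index theorems are known under local hypotheses: for Bergman fans (\cite{AHK}), for suitable smooth tropical varieties (\cite{AP}), and for tropical surfaces that satisfy a local index condition (\cite{Cart}). They fail for general balanced fans, even extremal ones, by an example of Babaee and Huh (\cite{BH}). Our hypothesis concerns the module of sections and places no condition on singularities.

Several of our tools are adapted from elsewhere. The existence of Hilbert polynomials follows the arguments of Khovanskii for sumsets (\cite{Kh}), of Maclagan and Rinc\'on for tropical ideals (\cite{MR}), and of Fornasiero and Kaplan for finitary matroids (\cite{FK}). The reduction to surfaces by generic sections is Teissier's. The passage from a flag of subvarieties to the Euclidean Brunn--Minkowski inequality is Okounkov's (\cite{Ok}, developed in \cite{KK} and \cite{LM}). Removing a twist by tensoring with a twisted group algebra is a familiar device of Clifford theory.

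The dimension theory of modules over crossed products is due to Brookes and Groves (\cite{BG}). Inequalities of Kneser and Pl\"unnecke type for subspaces under a group action can be found in \cite{BL}. We know of no earlier Brunn--Minkowski or Hodge inequality in either setting.

\subsubsection*{Limitations and prospects}

Our lengths are integers, and $\Gamma$ has finite rank. The strategy of \cite{CC-RR} calls for real-valued dimensions on the square of the scaling site, so the theorems above have no consequence for the zeros of $\zeta$. We do not know whether Theorem \ref{B} holds for modular lattices with a real-valued length. Nor do we treat arbitrary tropical ideals, whose lattices of flats are only semimodular. Example \ref{ex:sharp} shows that Theorem \ref{B}, as stated, is false for semimodular lattices.

\subsubsection*{Content overview}

Section \ref{s1} sets up intersection numbers and irreducibility. Section \ref{s2} replaces an irreducible $\Gamma$-lattice by a module over a group ring. Section \ref{s3} studies generic hypersurface sections. Section \ref{s4} contains the proofs of the three theorems and describes their special cases.

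\section{$\Gamma$-lattices}\label{s1}

\subsection{Definition}

\begin{df}
A \emph{$\Gamma$-lattice} is a modular lattice $L$ with a least element $0$, in which every interval $[0,x]$ has a finite length $\ell(x)$, together with an action of $\Gamma$ by lattice automorphisms. A \emph{submodule} of $L$ is a $\Gamma$-stable lattice ideal.
\end{df}

Modularity gives $\ell(x\vee y)+\ell(x\wedge y)=\ell(x)+\ell(y)$. The submodule $\gen x$ generated by $x$ consists of the elements that lie below $Ax$ for some linear system $A$. We say that $L$ is \emph{finitely generated} if $L=\gen x$ for some $x$. It is \emph{simple} if it is non-zero and has no submodules besides $\{0\}$ and $L$.

Let $N$ be a submodule, and let $x_N$ be the largest element of $N$ below $x$. The lattice of all ideals of $L$ is modular, so its interval $[N,x\vee N]$ is isomorphic to $[x_N,x]$. Hence the ideals $x\vee N$ form a $\Gamma$-lattice $L/N$, in which
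\[
 \ell(x\vee N)=\ell(x)-\ell(x_N).
\]

\begin{ex}
The finite subsets of $\Gamma$ form a simple $\Gamma$-lattice, the \emph{thin} one.

Let $K$ be a division ring, and let $M$ be a left module over the group ring $K[\Gamma]$ or over a crossed product $K\ast\Gamma$. The finite-dimensional $K$-subspaces of $M$ form a $\Gamma$-lattice $L(M)$. Its submodules and quotients correspond to those of $M$. We apply all terms that are defined for $L(M)$ also to $M$.

Vector spaces over the Krasner hyperfield are the same as projective geometries with at least four points on each line (\cite[Prop.\ 3.1]{CC-H}). If $\Gamma$ acts on such a space, then its finite-dimensional subspaces form a $\Gamma$-lattice.
\end{ex}

We shall often use the following observation.

\begin{lemma}\label{absorb}
If $A$ is ample, then every linear system $B$ lies in a translate of $cA$ for some $c\in\N$.
\end{lemma}

\begin{proof}
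We may assume that $0\in A$. The elements of $B$ are integral combinations of elements of $A$. Adding a large multiple of $\sum_{a\in A}a$ makes all coefficients non-negative.
\end{proof}

\subsection{Hilbert polynomials}

Fix $x\in L$ and linear systems $A_1,\dotsc,A_r$. For $m\in\N^r$, put $x_m=(\sum m_iA_i)\,x$. A \emph{graded submodule} is a family of elements $y_m\leq x_m$ such that $A_iy_m\leq y_{m+e_i}$ for all $m$ and $i$.

\begin{lemma}\label{hilbert}
The function $\ell(x_m)$ agrees with a polynomial when all $m_i$ are large. Every ascending chain of graded submodules is stationary.
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of the $A_i$, and order $\N^\Omega$ lexicographically. An exponent $\alpha\in\N^\Omega$ has a degree in $\N^r$ and a weight $\gamma(\alpha)=\sum\alpha_aa\in\Gamma$. Given a graded submodule $y$ and an exponent $\alpha$ of degree $m$, let $u_\alpha$ be the join of $y_m$ and of all $\gamma(\beta)x$ with $\beta<\alpha$ of degree $m$. Put
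\[
 \varphi(\alpha) \ = \ \ell(u_\alpha\vee\gamma(\alpha)x)-\ell(u_\alpha)
 \ = \ \ell(x)-\ell(u_\alpha\wedge\gamma(\alpha)x).
\]
The sum of $\varphi$ over the exponents of degree $m$ is $\ell(x_m)-\ell(y_m)$.

Since $\gamma(\eta)u_\alpha\leq u_{\alpha+\eta}$, we have $\varphi(\alpha+\eta)\leq\varphi(\alpha)$. Thus the sets $I_j=\{\varphi<j\}$, for $j=1,\dotsc,\ell(x)$, are monomial ideals. The function $\ell(x_m)-\ell(y_m)$ is the sum of the multigraded Hilbert functions of their quotient rings. Taking $y=0$ proves the first claim. The ideals $I_j$ increase with $y$ and determine the lengths $\ell(y_m)$, so the second claim follows from Dickson's lemma.
\end{proof}

\subsection{Intersection numbers}

Let $x\neq0$, and let $A$ be ample. By Lemma \ref{absorb}, the degree $d$ of the eventual polynomial $\ell(mA\,x)$ does not depend on $A$. We call it the \emph{dimension} of $x$, and we denote the leading coefficient by $\vol(A)$.

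For ample $A_1,\dotsc,A_r$, the polynomial of Lemma \ref{hilbert} has degree $d$ on every positive rational ray. So it has total degree $d$, and its leading form equals $\vol(\sum m_iA_i)$ when all $m_i$ are positive. This equality persists when some, but not all, of the $m_i$ vanish, because $\vol(nA+B)/n^d$ tends to $\vol(A)$ by Lemma \ref{absorb}. Every divisor is a difference of ample linear systems. Polarization therefore yields a unique symmetric $d$-linear form on $\Div\Gamma$ with
\[
 A^d=d!\,\vol(A) \qquad\text{for ample } A.
\]
This is the \emph{intersection form} of $x$. The number $A^d$ is a positive integer, and translating a linear system does not change its intersection numbers.

If $y\in\gen x$, then $\ell(mA\,y)\leq\ell((m+c)A\,x)$ for some $c$. Hence all generators of a finitely generated $\Gamma$-lattice have the same dimension and form, and we attribute these data to the lattice. The zero lattice has dimension $-\infty$.

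\begin{lemma}\label{additive}
Let $L$ be finitely generated of dimension $d$, and let $N$ be a submodule. Then $N$ is finitely generated. The intersection form of $L$ is the sum of those of $N$ and $L/N$, where a term of dimension less than $d$ counts as zero.
\end{lemma}

\begin{proof}
Let $L=\gen x$, and let $A$ be ample. The elements $y_m=(mA\,x)_N$ form a graded submodule. By the chain condition in Lemma \ref{hilbert}, there is a $c$ with $y_m=(m-c)A\,y_c$ for all $m\geq c$. Every element of $N$ has a translate below some $y_m$, so $N=\gen{y_c}$. Now compare the leading terms in
\[
 \ell(mA\,x)=\ell\bigl((m-c)A\,y_c\bigr)+\ell\bigl(mA\,(x\vee N)\bigr). \qedhere
\]
\end{proof}

\subsection{Irreducibility}

\begin{df}
A non-zero $\Gamma$-lattice is \emph{irreducible} if all its non-zero elements have the same dimension and the same intersection form.
\end{df}

A simple $\Gamma$-lattice is irreducible, since every non-zero element generates it.

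\begin{prop}\label{critical}
Let $L\neq0$ be finitely generated of dimension $d$.
\begin{enumerate}
\item It is irreducible if and only if $L/N$ has dimension less than $d$ for every non-zero submodule $N$.
\item It has a finite filtration by submodules with irreducible factors. Its intersection form is the sum of the forms of the factors of dimension $d$.
\end{enumerate}
\end{prop}

\begin{proof}
The first part is immediate from Lemma \ref{additive}. For the second, fix an ample $A$. Among the non-zero submodules of $L$, choose one of minimal dimension $e$, and among these one with minimal $A^e$. By Lemma \ref{additive}, its proper quotients have dimension less than $e$, so it is irreducible. Divide by it and repeat. The process stops because all submodules of $L$ are finitely generated.
\end{proof}

\section{Linear models}\label{s2}

\subsection{Projective geometries}

\begin{lemma}\label{atomistic}
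Every element of an irreducible $\Gamma$-lattice is a join of atoms.
\end{lemma}

\begin{proof}
Let $x$ be a minimal counterexample. The join $x_\ast$ of the atoms below $x$ is non-zero, and it is the only element covered by $x$. Given a linear system $A$, we can choose, one element at a time, a subset $A'\subset A$ with
\[
 A'x\vee Ax_\ast=Ax \qquad\text{and}\qquad \#A'\leq\ell(Ax)-\ell(Ax_\ast).
\]
Suppose that $A'x<Ax$, and choose $y\geq A'x$ covered by $Ax$. For $a\in A$, the element $ax\wedge y$ has length at least $\ell(x)-1$, so it lies above $ax_\ast$. Then $y\geq A'x\vee Ax_\ast=Ax$, which is absurd.

Thus $A'x=Ax$, and $\ell(Ax)\leq\#A'\cdot\ell(x)$. It follows that
\[
 \ell(Ax_\ast)\leq\bigl(1-1/\ell(x)\bigr)\,\ell(Ax)
\]
for all $A$. This contradicts irreducibility.
\end{proof}

We recall three classical theorems of projective geometry (cf.\ \cite{FF}).
\begin{enumerate}
\item A modular lattice in which every element is a finite join of atoms is the direct sum of its \emph{components}. These are canonically defined, and each is the lattice of finite-dimensional subspaces of a projective geometry with at least three points on each line.
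\item A component of infinite length is the lattice of finite-dimensional subspaces of a vector space $V$ over a division ring.
\item Every automorphism of such a component is induced by a semilinear bijection of $V$, which is unique up to a non-zero scalar.
\end{enumerate}

Let $L$ be irreducible. If two atoms $p$ and $q$ lay in components from different $\Gamma$-orbits, then $\ell(A(p\vee q))=\ell(Ap)+\ell(Aq)$ for all $A$, contradicting irreducibility. Therefore
\[
 L=\bigoplus_{\gamma\in\Gamma/\Gamma_0}\gamma L_0,
\]
where $L_0$ is a component and $\Gamma_0$ is its stabilizer.

\subsection{Untwisting}

We write $t^\gamma$ for the element of a group ring $K[\Gamma]$ that corresponds to $\gamma\in\Gamma$. These elements are central.

\begin{prop}\label{model}
Let $L$ be irreducible. There are a $\Gamma$-stable sublattice $L'\subset L$, a division ring $K$, an irreducible $K[\Gamma]$-module $M$ and an equivariant lattice embedding $\iota:L'\to L(M)$ with the following properties.
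\begin{enumerate}
\item There is an integer $\rho\geq1$ with $\ell(x)=\rho\dim_K\iota(x)$ for all $x\in L'$.
\item There is a linear system $B$ containing $0$ such that $Bx\in L'$ for all $x\in L$.
\end{enumerate}
In particular, the intersection form of $L$ is $\rho$ times that of $M$.
\end{prop}

\begin{proof}
We begin with the definition of $L'$. If $L_0$ has infinite length, put $L'=L$, $\rho=1$ and $B=\{0\}$. Then $L_0$ comes from a vector space $V$ over a division ring $K_0$. Each $u\in\Gamma_0$ acts through a semilinear bijection $\sigma_u$ of $V$, where $\sigma_0=1$ and $\sigma_u\sigma_v\in K_0^\times\sigma_{u+v}$.

If $L_0$ has finite length $\rho$, let $L'$ consist of the finite joins of translates of the top element of $L_0$. A $\Gamma_0$-invariant element $z\in L_0$ satisfies $\ell(Az)=\ell(z)\cdot\#(A\bmod\Gamma_0)$. By irreducibility, it is $0$ or the top element. Let $B_0$ be a finite generating set of $\Gamma_0$ that contains $0$. For non-zero $z\in L_0$, the chain $jB_0\,z$ increases strictly until it becomes invariant. So $B=\rho B_0$ has the second property. The components of $L'$ have length one, and we represent them by $V=K_0=\Q$ and $\sigma_u=1$.

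In both cases, consider the $\Gamma$-graded group $N=\bigoplus_{\gamma\in\Gamma}t^\gamma V$ and the graded ring of operators
\[
 R=\bigoplus_{u\in\Gamma_0}K_0\,\sigma_u\,t^{-u}
\]
on $N$. These operators commute with every $t^\gamma$. The ring $R$ is an iterated skew Laurent polynomial ring over $K_0$. Hence it is a Noetherian domain and has a division ring of fractions $K$ (cf.\ \cite[Chapters 1 and 2]{McR}). We define the $K[\Gamma]$-module
\[
 M=K\otimes_RN.
\]

If $\gamma$ runs through representatives of $\Gamma/\Gamma_0$ and $v$ through a basis of $V$, then the elements $t^\gamma v$ form an $R$-basis of $N$, and thus a $K$-basis of $M$. For a finite-dimensional subspace $W\subset V$, put $\iota(\gamma W)=K\,t^\gamma W$. This is well defined, because the unit $\sigma_ut^{-u}$ of $R$ maps $t^{\gamma+u}W$ onto $t^\gamma\sigma_uW$. Extending $\iota$ to direct sums gives an equivariant lattice embedding with the first property.

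It remains to show that $M$ is irreducible. Let $x\in L(M)$ be non-zero. It is contained in $\iota(y)$ for some $y\in L'$. After clearing denominators, we also find a non-zero $v\in x\cap N$. Choose a translation-invariant total order on $\Gamma$, and let $v_0$ be the top homogeneous component of $v$. Then $Kv_0=\iota(p)$ for an atom $p$ of $L'$.

A non-trivial $R$-linear relation between elements $t^av$ gives, in its highest degree, a non-trivial relation between the corresponding elements $t^av_0$. Consequently,
\[
 \dim_K\iota(Ap)\ \leq\ \dim_K Ax\ \leq\ \dim_K\iota(Ay)
\]
for every linear system $A$. Since $L$ is irreducible, the outer terms have the same leading asymptotics along the multiples of an ample system, and these do not depend on $p$ or $y$. So $M$ is irreducible.
\end{proof}

\section{Generic hypersurface sections}\label{s3}

Throughout this section, $K$ is a division ring and $M$ is a finitely generated $K[\Gamma]$-module of dimension $d\geq1$. We fix a finite-dimensional generating subspace $s$ and an ample $Q$ that contains $0$.

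\subsection{Definition and intersection numbers}

Let $C=K[c_q]_{q\in Q}$ be the polynomial ring in central variables, and let $E$ be its division ring of fractions. For a subspace $x\subset M$, we write $x[c]=C\otimes_Kx$ and $x_E=E\otimes_Kx$. The element
\[
 f=\sum_{q\in Q}c_qt^q
\]
is central in $E[\Gamma]$. It is monic in $c_0$, so it acts injectively on $M[c]$ and on $M_E$.

\begin{df}
The \emph{generic section of $M$ by $Q$} is the $E[\Gamma]$-module $\overline M=M_E/fM_E$.
\end{df}

\begin{lemma}\label{section}
Let $P$ be a linear system, and put $s_{a,b}=(aP+bQ)\,s$. There is a $b_0$ such that
\[
 (s_{a,b})_E\cap fM_E=f\,(s_{a,b-1})_E
 \qquad\text{for all } a\geq0 \text{ and } b\geq b_0.
\]
Consequently, $\overline M$ has dimension $d-1$, and its intersection form is $D_1\dotsm D_{d-1}Q$, computed on $M$.
\end{lemma}

\begin{proof}
The direct sum $\bigoplus(s_{a,b})_E$ is a finitely generated bigraded module over the Noetherian ring $E[X_p,Y_q]_{p\in P,\,q\in Q}$, where $X_p$ and $Y_q$ act through $t^p$ and $t^q$. The two sides of the asserted equality define graded submodules $T\supset T'$. It suffices to show that every homogeneous element of $T/T'$ is killed by a power of each $Y_q$. Indeed, the finitely generated module $T/T'$ then vanishes for large $b$.

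Let $w=fv$ lie in $(s_{a,b})_E$. After clearing denominators, we may assume that $w\in s_{a,b}[c]$ and $v\in M[c]$. Fix $q\in Q$, and expand in the variable $c_q$:
\[
 f=c_qt^q+f',\qquad v=\sum_{i=0}^nc_q^iv_i,\qquad w=\sum_{i=0}^{n+1} c_q^iw_i.
\]
Then $t^qv_{i-1}=w_i-f'v_i$, where $v_{n+1}=0$. Induction on $k$ gives
\[
 t^{(k+1)q}v_{n-k}\in s_{a,b+k}[c] \qquad\text{for } 0\leq k\leq n.
\]
Thus $t^{(n+1)q}v\in s_{a,b+n}[c]$, which means that $Y_q^{n+1}w\in T'$.

It follows that the image of $(s_{a,b})_E$ in $\overline M$ has length $\ell(s_{a,b})-\ell(s_{a,b-1})$ for $b\geq b_0$. Taking $a=0$ shows that $\overline M$ has dimension $d-1$. For ample $P$, the leading forms show that $(aP+bQ)^{d-1}$ on $\overline M$ equals $(aP+bQ)^{d-1}Q$ on $M$. This determines the intersection form.
\end{proof}

\subsection{A Bertini theorem}

\begin{prop}\label{bertini}
If $M$ is irreducible, then $\overline M$ is irreducible and $\bigcap_{j\geq0}f^jM_E=0$.
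\end{prop}

\begin{proof}
Put $N=M[c]/fM[c]$, so that $\overline M=E\otimes_CN$. Eliminating $c_0$ identifies $N$ with the module $M[c']$ of polynomials in the $p=\#Q-1$ remaining variables $c'$. Let $N_m$ be the space of polynomials of degree at most $m$ with coefficients in $mQ\,s$. Then
\[
 \dim_KN_m=\ell(mQ\,s)\binom{m+p}{p},
\]
and $c_qN_m\subset N_{m+1}$ for all $q\in Q$, including $q=0$.

Let $v\in N$ be non-zero, with image $\overline v$ in $\overline M$. We claim that $\overline M/E[\Gamma]\overline v$ has dimension at most $d-2$. Put $U=C[\Gamma]v$, so that this quotient is $E\otimes_C(N/U)$.

After a translation, $v$ lies in some $N_k$. Let $v_0\in M$ be its leading coefficient for a monomial order in the variables $c'$. The elements $c'^\alpha t^av$ with $|\alpha|\leq m-k$ and $a\in(m-k)Q$ lie in $U\cap N_m$. Their leading terms show that
\[
 \dim_K(U\cap N_m)\ \geq\ \ell\bigl((m-k)Q\,(Kv_0)\bigr)\binom{m-k+p}{p}.
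\]
Since $M$ is irreducible, the right-hand side has the same leading term as $\dim_KN_m$. So the image of $N_m$ in $N/U$ has $K$-dimension $O(m^{d+p-1})$.

Suppose that $s_1,\dotsc,s_h\in mQ\,s$ are $E$-independent in $E\otimes_C(N/U)$. The products $c^\alpha s_i$, where $c^\alpha$ runs through the monomials of degree at most $m$ in all $p+1$ variables, lie in $N_{2m}$ and are $K$-independent in $N/U$. Hence $h=O(m^{d-2})$, which proves the claim. For $d=1$, this says that the quotient is zero.

Every non-zero submodule of $\overline M$ contains an element $\overline v$ with $v\neq0$. Since $\overline M$ has dimension $d-1$, it is irreducible by Proposition \ref{critical}.

The claim also shows that $\overline v\neq0$ whenever $v\neq0$. In other words, $M[c]\cap fM_E=fM[c]$. Since $f$ is injective, it follows that $M[c]\cap f^jM_E=f^jM[c]$ for all $j$. A non-zero element of $f^jM[c]$ has degree at least $j$ in $c_0$. So $\bigcap f^jM_E$ meets $M[c]$ trivially, and hence is zero.
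\end{proof}

\subsection{Okounkov functions}

Let $M$ be irreducible. For $x\in L(M)$ and $j\geq0$, let $x^{(j)}\subset\overline M$ be the image of $\{v\in M_E\mid f^jv\in x_E\}$. These spaces are isomorphic to the graded pieces of the $f$-adic filtration of $x_E$, which is separated by Proposition \ref{bertini}. Moreover, $f^it^ax_E\subset(mQ\,x)_E$ for $a\in(m-i)Q$. Therefore
\begin{equation}\label{pieces}
 \ell(x)=\sum_{j\geq0}\ell(x^{(j)})
 \qquad\text{and}\qquad
 (m-i)Q\,x^{(j)}\subset(mQ\,x)^{(j+i)}\quad\text{for }0\leq i\leq m.
\end{equation}

We define a function $\kappa_x:\N^d\to\N$ by induction on $d$, now admitting $d=0$. In dimension $0$, its only value is $\ell(x)$. In positive dimension, we put
\[
 \kappa_x(j,\alpha)=\kappa_{x^{(j)}}(\alpha),
\]
using the irreducible module $\overline M$. The function $\kappa_x$ increases with $x$.

\begin{lemma}\label{okounkov}
Let $\delta=Q^d$.
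\begin{enumerate}
\item The values of $\kappa_x$ are at most $\delta$, and their sum is $\ell(x)$.
\item If $\kappa_x(\alpha)>0$ and $\beta\in\N^d$ satisfies $|\beta|\leq m-\delta$, then $\kappa_{mQx}(\alpha+\beta)=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=0$. The chain $mQ\,x$ increases strictly until it becomes a submodule. Taking $x=s$ shows that $\dim_KM=\delta$. The module $M$ is simple by Proposition \ref{critical}. So $mQ\,x=M$ for $x\neq0$ and $m\geq\delta$, which proves both claims.

For $d\geq1$, the module $\overline M$ has the same $\delta$ by Lemma \ref{section}. The first claim follows by induction from the first formula in \eqref{pieces}. For the second, write $\alpha=(j,\alpha')$ and $\beta=(i,\beta')$. Then $|\beta'|\leq m-i-\delta$, and the inductive hypothesis together with \eqref{pieces} gives
\[
 \kappa_{mQx}(\alpha+\beta)\ \geq\ \kappa_{(m-i)Qx^{(j)}}(\alpha'+\beta')\ =\ \delta. \qedhere
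\]
\end{proof}

\section{The inequalities}\label{s4}

\subsection{The Brunn--Minkowski inequality}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $0\in Q$. The inequality is trivial for $m\leq c$.

Consider first $L=L(M)$ for an irreducible $K[\Gamma]$-module $M$. We show that $c=\delta+d$ works, where $\delta=Q^d$. Replacing $M$ by the submodule generated by $x$ does not change $\delta$, so we may assume that $M$ is finitely generated.

Let $\Delta\subset\N^d$ be the support of $\kappa_x$, and let $S=\{\beta\in\N^d\mid|\beta|\leq m-\delta\}$. Lemma \ref{okounkov} gives
\[
 \ell(x)\leq\delta\cdot\#\Delta
 \qquad\text{and}\qquad
 \ell(mQ\,x)\geq\delta\cdot\#(\Delta+S).
\]
Let $\square=[0,1]^d$, and let $\Sigma\subset\R^d$ be the standard simplex, of volume $1/d!$. Rounding coordinates down shows that $(m-c)\Sigma+\square\subset S+\square$. The number $\#(\Delta+S)$ is the volume of $\Delta+S+\square$. The Euclidean Brunn--Minkowski inequality for the compact sets $\Delta+\square$ and $(m-c)\Sigma$ therefore gives
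\[
 \bigl(\#(\Delta+S)\bigr)^{1/d}\ \geq\ (\#\Delta)^{1/d}+(m-c)\,(d!)^{-1/d}.
\]
Multiplying by $\delta^{1/d}$ proves the theorem for $L(M)$.

For general $L$, Proposition \ref{model} yields the inequality for all non-zero elements of $L'$. Choose $c'$ such that $B$ lies in a translate of $c'Q$. For $x\in L$ and $m\geq c'$, we have $x\leq Bx\in L'$ and $\ell(mQ\,x)\geq\ell\bigl((m-c')Q\,(Bx)\bigr)$. So the theorem holds with the constant $c+c'$.
\end{proof}

\subsection{The Hodge index theorem}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{model}, we may assume that $L=L(M)$ for a finitely generated irreducible $K[\Gamma]$-module $M$. Let $A_3,\dotsc,A_d$ be ample, and take successive generic sections by translates of them that contain $0$. By Lemma \ref{section} and Proposition \ref{bertini}, we obtain an irreducible module of dimension $2$ with the intersection form
\[
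 \gen{D,D'}=DD'A_3\dotsm A_d.
\]
Let $P$ and $Q$ be ample. Apply Theorem \ref{A} on this module to $x=mP\,s$, where $s\neq0$ is fixed, and let $m$ tend to infinity. This gives $\vol(P+Q)^{1/2}\geq\vol(P)^{1/2}+\vol(Q)^{1/2}$, that is,
\begin{equation}\label{KT}
 \gen{P,Q}\geq\sqrt{\gen{P,P}\gen{Q,Q}}>0.
\end{equation}
This proves the first part for ample systems. In general, replace each $A_i$ by the ample system $nA_i+H$, with $H$ ample, and let $n$ tend to infinity.

For the second part, take finitely many ample systems, among them $H$, and let $G$ be their sum. If $D$ is an integral combination of them, then $nG+D$ is the class of an ample system for large $n$. Applying \eqref{KT} to $nG+D$ and $G$ gives $\gen{D,G}^2\geq\gen{D,D}\gen{G,G}$. So the form has exactly one positive eigenvalue on the span of the chosen systems.

Since $\gen{H,H}>0$ and the systems were arbitrary, the form is negative semidefinite on the orthogonal complement of $H$ in $\Div\Gamma\otimes\Q$. An isotropic vector of a semidefinite form lies in its kernel, which settles the case of equality.
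\end{proof}

A \emph{pencil} is a linear system of the form $\{0,u\}$. Weil's form of the index theorem reads as follows.

\begin{cor}[Castelnuovo--Severi]
Let $L$ be irreducible of dimension $2$, and let $F_1$ and $F_2$ be pencils with $F_1F_2>0$. Then every divisor $D$ satisfies
\[
 (D^2)\,(F_1F_2)\leq2\,(DF_1)\,(DF_2).
\]
\end{cor}

\begin{proof}
Let $F$ be a pencil and $H$ ample. The set $n(mF+H)$ is covered by $m$ translates of $n(F+H)$. So $0<(mF+H)^2\leq m\,(F+H)^2$ for all $m\geq1$, and hence $F^2=0$. The rational divisor
\[
 D-\frac{DF_2}{F_1F_2}\,F_1-\frac{DF_1}{F_1F_2}\,F_2
\]
is therefore orthogonal to $F_1+F_2$, which has positive square. By Theorem \ref{B}, its own square is at most zero. This is the assertion.
\end{proof}

\subsection{The Riemann--Roch inequality}

\begin{proof}[Proof of Theorem \ref{C}]
Translating $Q$ only translates the spaces of sections, so we assume that $0\in Q$. For $a,j\geq0$, the largest $x$ with $(m+j)Q\,x\leq(aP+mQ)\,s$ is
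\begin{equation}\label{meet}
 \bigwedge_{q\in(m+j)Q}(-q)\,(aP+mQ)\,s.
\end{equation}
This element increases with $m$. Its length is bounded by Theorem \ref{A}, since $\ell((aP+mQ)s)^{1/2}=m\vol(Q)^{1/2}+O(1)$ for fixed $a$. So it stabilizes at an element $H_{a,j}$, and $h^0(nD)=\ell(H_{n,n})$ is finite.

Put $\beta=PQ$ and $\delta=Q^2$. We claim that for large $a$,
\begin{equation}\label{RR}
 \ell(H_{a,j})\geq\tfrac12\,(aP-jQ)^2-O(a)
 \qquad\text{uniformly for } 0\leq j\leq a\beta/\delta,
\end{equation}
provided that $s$ lies in the sublattice $L'$ of Proposition \ref{model}. Since $\iota$ preserves the meets \eqref{meet}, we may assume for the proof that $L=L(M)$ and that $s$ generates $M$. Finite intersections of subspaces commute with the extension of scalars, so $(H_{a,j})_E$ is the corresponding space for $M_E$.

Let $z$ be the image of $(H_{a,j})_E$ in the generic section $\overline M$, which is irreducible of dimension $1$. For large $a$ and $m$, Lemma \ref{section} shows that the image of $(s_{a,m})_E$ in $\overline M$ has length $a\beta+m\delta+\gamma$ with a constant $\gamma$. This image contains $(m+j)Q\,z$. If $z\neq0$, then Theorem \ref{A} for $\overline M$ gives
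\[
 \ell(z)+(m+j-c)\,\delta\leq a\beta+m\delta+\gamma.
\]
So there is a constant $c_1\geq0$ with $\ell(z)\leq a\beta-j\delta+c_1$. In the range $j\leq a\beta/\delta$, this also holds for $z=0$.

An element of the kernel of $(H_{a,j})_E\to\overline M$ has the form $fv$. For large $m$ and $q\in(m+j)Q$, we have $ft^qv\in(s_{a,m})_E$, and hence $t^qv\in(s_{a,m-1})_E$ by Lemma \ref{section}. Thus $v\in(H_{a,j+1})_E$. We conclude that
\[
 \ell(H_{a,j+1})\geq\ell(H_{a,j})-(a\beta-j\delta+c_1).
\]
Since $H_{a,0}$ contains $aP\,s$, its length is at least $\frac12a^2P^2-O(a)$. Summation over $j$ proves \eqref{RR}.

Now suppose that $D^2>0$ and $DH>0$. By Theorem \ref{B}, the divisor $D$ is orthogonal neither to $Q$ nor to a positive integral combination of $H$ and $Q$. So $DQ>0$, that is, $\beta>\delta$. The element $Bs$ belongs to $L'$ and lies below a translate of $c'P\,s$ for some $c'$. Hence a translate of the element $H_{n-c',n}$, formed with $Bs$, is a space of sections of $nD$. For large $n$, we have $n\leq(n-c')\beta/\delta$, and \eqref{RR} gives the theorem.
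\end{proof}

\subsection{Thin geometries, varieties and crossed products}

For the thin $\Gamma$-lattice, $\vol(A)$ is the volume of the convex hull of $A$ (\cite{Kh}). Theorem \ref{B} becomes the Alexandrov--Fenchel inequality for lattice polytopes.

If $X$ is an integral closed subscheme of a torus $\Spec k[\Gamma]$ over a field $k$, then its coordinate ring is irreducible by Proposition \ref{critical}. In this case, we recover the Khovanskii--Teissier inequalities for monomial linear systems on $X$.

The next statement applies to quantum tori. It also applies to the ring of linear partial difference operators over any field with commuting automorphisms. By \cite[Thm.\ 2.25]{BrH}, a form of degree $d\geq2$ with positive coefficients is \emph{Lorentzian} if the Hessians of its partial derivatives of order $d-2$ have at most one positive eigenvalue, and limits of such forms are Lorentzian.

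\begin{cor}
Let $M\neq0$ be a finitely generated module of dimension $d\geq2$ over a crossed product of a division ring by $\Gamma$, and let $A_1,\dotsc,A_r$ be linear systems. Then the polynomial $(z_1A_1+\dotsb+z_rA_r)^d$ is a finite sum of Lorentzian polynomials. It is Lorentzian if $M$ is simple or, more generally, if all proper quotients of $M$ have smaller dimension. In that case, the sequence $A_1^iA_2^{d-i}$ is log-concave.
\end{cor}

\begin{proof}
By Proposition \ref{critical}, it suffices to treat irreducible $M$. For ample $A_i$, the coefficients are positive by \eqref{KT}, and the condition on the Hessians is Theorem \ref{B}. The general case follows by passing to the limit from $nA_i+H$. Log-concavity is the first part of Theorem \ref{B}.
\end{proof}

\subsection{Tropical ideals}

An atom $p$ of a $\Gamma$-lattice defines a translation-invariant matroid on $\Gamma$ with rank function $A\mapsto\ell(Ap)$. Such a matroid is the same as a tropical ideal of $\B[\Gamma]$ (cf.\ \cite{MR}), and the functions $\ell(mA\,p)$ are its Hilbert functions. Theorem \ref{B} is thus a Hodge index theorem for all tropical ideals that arise from irreducible $\Gamma$-lattices. The last example shows that neither of our two hypotheses can be omitted.

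\begin{ex}\label{ex:sharp}
Let $\Gamma=\Z^4$, and let $X$ be the union of the subtori $\{t_3=t_4=1\}$ and $\{t_1=t_2=1\}$ over a field $k$. The linear systems $P=\{0,e_1\}+\{0,e_2\}$ and $Q=\{0,e_3\}+\{0,e_4\}$ satisfy
\[
 P^2=Q^2=2 \qquad\text{and}\qquad PQ=0.
\]
So Theorem \ref{B} fails for $L(k[X])$, which is modular but not irreducible.

The subspaces of $k[X]$ that are spanned by finitely many monomials form a semimodular lattice with the same Hilbert functions. It is simple, because $\Gamma$ acts transitively on its atoms. So Theorem \ref{B} also fails for simple semimodular lattices.
\end{ex}

\end{document}
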